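\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rest}{{\restriction}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\otp}{otp}

\title{A universal wide Aronszajn tree without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kivim\"aki's theorem that, consistently, one tree of size $\aleph_1$ without uncountable branches contains a level-preserving copy of every such tree. The weakly compact cardinal of the original proof is not needed. Our model is a cardinal-preserving extension of $L$, and the universal tree is defined in $L$ from a $\diamondsuit$-sequence.
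\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a class of structures and a notion of embedding, one may ask whether a single member of the class contains copies of all the others. For structures of size $\aleph_1$ the answer often depends on the ambient set theory. The continuum hypothesis (CH) provides universal linear orders and universal graphs of size $\aleph_1$, and Shelah \cite{Sh80,Sh90} proved that each can also exist when CH fails. We study the question for the following class of trees.

\begin{de}
A \textbf{wide Aronszajn tree} is a tree of size $\aleph_1$ all of whose chains are countable. A map $f$ between trees is a \textbf{weak embedding} if $s<t$ implies $f(s)<f(t)$. It is a \textbf{strong embedding} if it is injective and level-preserving and $s<t$ is equivalent to $f(s)<f(t)$. A wide Aronszajn tree is \textbf{universal} if every wide Aronszajn tree strongly embeds into it.
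\end{de}

Under CH no wide Aronszajn tree is universal, even for weak embeddings, by a construction of Kurepa \cite{Ku}. D\v{z}amonja and Shelah \cite{DS} reached the same conclusion under $\mathrm{MA}_{\aleph_1}$, extending a theorem of Todor\v{c}evi\'c \cite{To} about trees with countable levels. In the positive direction, Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV} forced the analogous universal tree at the successor of an uncountable regular cardinal, and Kivim\"aki \cite{Ki} did so at $\aleph_1$. Both proofs collapse a weakly compact cardinal. It is conjectured in \cite{Ki} that the large cardinal can be avoided by forcing over $L$ with the help of $\diamondsuit^{\#}$.

We give a simpler proof of Kivim\"aki's theorem, assuming only the consistency of ZFC (Theorem~\ref{thm:main}). We force over $L$, as conjectured, but with a different poset and without $\diamondsuit^\#$. In \cite{Ki} the target tree is generic and is analysed together with all the embeddings, by means of residue systems, their versions in quotients, and a splitting argument based on $\Pi^1_1$-reflection. Here the target tree lies in the ground model, and embeddings are treated one at a time. A single lemma (Lemma~\ref{lem:elim}) is the basis for showing both that the poset adding one embedding is proper and that it adds no uncountable branch. The limit stages of the iteration involve no combinatorics of trees.

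Several ingredients are borrowed. From \cite{BKMV,Ki} we take the general plan: approximate the embeddings using ordinals as side conditions, and send a node at which a branch leaves a model to a node of a later model whose branch is generic. Finite tree isomorphisms accompanied by finite sets of ordinals go back to Abraham and Shelah \cite{AS}. Our target is the tree used by Mekler and Shelah \cite{MS} to obtain a canary tree, with a $\diamondsuit$-sequence replacing their generic sequence. Choosing Cohen generic images from a set that is kept nonmeager is the idea of Shelah's oracle method; see \cite{Sh80} and \cite[Chapter IV]{PIF}. Supports in which a side condition acts on countably many coordinates occur in \cite{AM,As} and \cite{Ki}. No result of these papers is assumed below, apart from the basic theory of proper forcing.

\subsection{Wide Aronszajn trees}

Trees without uncountable branches serve as clocks in transfinite Ehrenfeucht--Fra\"iss\'e games. They measure the distance between models of size $\aleph_1$ much as countable ordinals do for countable models \cite{HV}. A winning strategy for the second player can be pulled back along a weak embedding of clocks. So if she wins with a universal wide Aronszajn tree as the clock, she wins with every wide Aronszajn tree. The question whether there is a largest such clock goes back to Mekler and V\"a\"an\"anen \cite{MV}. See \cite{BKMV,Ki} for more on this background.

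\subsection{Preliminaries}

We follow the conventions of \cite{Je}. In particular $q\le p$ means that $q$ is the stronger condition. Limit ordinals are nonzero.

A \textbf{node} is a function $s$ from a countable ordinal $\hgt(s)$ to $\omega_1$, and $b_s$ is the set of its proper initial segments. A \textbf{sequence tree} is a nonempty set of nodes closed under initial segments. We regard its uncountable branches as functions from $\omega_1$ to $\omega_1$. A sequence tree is \textbf{finitely generated} if it consists of the initial segments of finitely many nodes. Every node has a longest initial segment in such a tree. A strong embedding between sequence trees is just a height-preserving injection that commutes with restriction. To extend one by \textbf{sending $s$ to $t$} is to add all pairs $(s\rest\alpha,t\rest\alpha)$ for $\alpha\le\hgt(s)=\hgt(t)$. A subset of a tree is \textbf{dense} if every node of the tree has an extension in it. A real $x\in\omega^\omega$ is \textbf{Cohen over $N$} if it has an initial segment in every dense subset of $\omega^{<\omega}$ that belongs to $N$.

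Fix a large regular cardinal $\theta$. A \textbf{model} is a countable $M\prec H_\theta$, and $\delta_M=M\cap\omega_1$. For a poset $\PP\in M$, a condition $q$ is \textbf{$(\PP,M)$-generic} if $D\cap M$ is predense below $q$ for every dense $D\in M$. Recall that for a generic filter $G$ the set $M[G]$ is a model in the sense of $V[G]$, and that $M[G]\cap V=M$ if $G$ contains a $(\PP,M)$-generic condition \cite[Chapter III]{PIF}.

We use two classical facts about constructibility; see \cite{De,Jen}.

\begin{fact}\label{fact:L}
In $L$, the generalized continuum hypothesis holds and there are
\begin{enumerate}
\item[$(\diamondsuit)$] functions $d_\alpha:\alpha\to\alpha$, for $\alpha<\omega_1$, such that every $g:\omega_1\to\omega_1$ satisfies $g\rest\alpha=d_\alpha$ for some limit $\alpha$;
\item[$(\square)$] clubs $C_\lambda\subseteq\lambda$ of order type at most $\omega_1$, for limit $\lambda<\omega_2$, such that $C_\mu=C_\lambda\cap\mu$ whenever $\mu<\lambda$ is a limit point of $C_\lambda$.
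\end{enumerate}
\end{fact}

\begin{fact}[Condensation]\label{fact:cond}
If $V=L[A]$ with $A\subseteq\omega_1$, then CH holds, and the transitive collapse of any model $M$ with $A\in M$ has the form $L_\beta[A\cap\delta_M]$.
\end{fact}

Fix in $L$ sequences $\vec d$ and $\vec C$ as in Fact~\ref{fact:L}, surjections $e_\beta:\omega_1\to\beta+1$ for $\beta<\omega_2$, and reals $x_\delta$ Cohen over $L_\delta$ for $\delta<\omega_1$. From now on all models are required to contain $\vec d$, $\vec C$, $\vec e$ and $\vec x$.

\section{The poset}

We define the target tree, the poset that adds one embedding, and the iteration. The single step takes place in a universe satisfying
\begin{equation}\tag{H}
\omega_1=\omega_1^L,\qquad V=L[A]\text{ for some }A\subseteq\omega_1,\qquad \omega^\omega\cap L\text{ is nonmeager}.
\end{equation}

\subsection{A flexible tree}

In $L$, let
\[
T=\{t\in\omega_1^{<\omega_1}: t\rest\alpha\ne d_\alpha\text{ for every limit }\alpha\le\hgt(t)\}.
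\]
This is a sequence tree of size $\aleph_1$, and by $(\diamondsuit)$ it has no uncountable branch in $L$. The letter $T$ denotes this same set in every extension. If $t\in T$, then $t^\frown\nu\in T$ for all $\nu<\omega_1$. Also, $t$ has an extension in $T$ of any countable height $\alpha>\hgt(t)$: continue it with the constant value $\alpha$.

Assume (H) and let $S$ be a sequence tree of size at most $\aleph_1$. Fix a continuous increasing chain $\vec N=\langle N_\xi:\xi<\omega_1\rangle$ of countable elementary submodels of $H_{\omega_2}$ such that
\[
A,S,T,\vec d,\vec x\in N_0\qquad\text{and}\qquad\langle N_\eta:\eta\le\xi\rangle\in N_{\xi+1}\ \text{ for all }\xi.
\]
Then $\xi\subseteq N_\xi$, and the nodes in $N_\xi$ are closed under initial segments. By CH the chain covers $H_{\omega_1}$. The \textbf{rank} $\rk(y)$ of $y\in H_{\omega_1}$ is the least $\xi$ with $y\in N_{\xi+1}$. Thus for $\xi>0$ we have $y\in N_\xi$ if and only if $\rk(y)<\xi$.

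\begin{de}
For countable limit ordinals $\eps$ and $\alpha$, let
\[
T(\eps,\alpha)=\{u\in T\cap N_\eps:\hgt(u)<\alpha\}.
\]
A node $t\in T$ of height $\alpha$ is \textbf{$\eps$-generic} if $b_t\subseteq N_\eps$ and $b_t$ meets every dense subset of $T(\eps,\alpha)$ that belongs to $N_{\rk(t)}$.
\end{de}

\begin{lem}\label{lem:flex}
Let $\eps<\omega_1$ and $\alpha\le N_\eps\cap\omega_1$ be limit ordinals, and let $\eps<\xi<\omega_1$. Every $u\in T(\eps,\alpha)$ has an $\eps$-generic extension of height $\alpha$ and rank $\xi$.
\end{lem}

\begin{proof}
Put $U=T(\eps,\alpha)$. Both $\alpha$ and $U$ are in $N_\xi$. Since $N_\eps\cap L_{\omega_1}=L_{N_\eps\cap\omega_1}$, the tree $U$ belongs to $L$ and is countable there. In $L$ choose $u_\sigma\in U$ for $\sigma\in\omega^{<\omega}$ so that $u_\emptyset=u$ and the nodes $u_{\sigma^\frown n}$, $n<\omega$, list the extensions of $u_\sigma$ in $U$. If $X\subseteq U$ is dense, then so is $\{\sigma:u_\sigma\in X\}$. As $\omega^\omega\cap L$ is nonmeager, there is $x\in\omega^\omega\cap L$ such that the chain $\{u_{x\rest n}:n<\omega\}$ meets every dense subset of $U$ in $N_\xi$. Let $t\in L$ be its union.

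Among these dense sets are $\{v:\hgt(v)\ge\beta\}$ for $\beta<\alpha$, and $\{v:v\not\subseteq y\}$ for nodes $y\in N_\xi$. Hence $t$ has height $\alpha$ and is not in $N_\xi$. In particular $t\neq d_\alpha$, so $t\in T$. We have found an extension $t\in T$ of $u$ such that $b_t\subseteq U$ meets all dense subsets of $U$ in $N_\xi$. By elementarity there is such a node in $N_{\xi+1}$, and it is as required.
\end{proof}

\subsection{Adding an embedding}

We keep (H), $S$ and $\vec N$.

\begin{de}\label{de:Q}
The poset $\Q=\Q(S,\vec N)$ consists of the pairs $p=(f_p,B_p)$ satisfying (Q1)--(Q4) below.
\begin{enumerate}
\item[(Q1)] $f_p$ is a strong embedding of a finitely generated sequence tree $\dom(p)\subseteq S$ into $T$. The set $B_p$ is a finite set of \textbf{barriers}, that is, pairs $(a,\eta)$ where $a\in\dom(p)$ and $\eta$ is a countable limit ordinal. We call $a$ the \textbf{base} and $\eta$ the \textbf{index} of the barrier.
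\item[(Q2)] If $(a,\eta)\in B_p$ and $a\subseteq s\in\dom(p)$, then $s\in N_\eta$ if and only if $f_p(s)\in N_\eta$.
\end{enumerate}
A node $s\in\dom(p)$ is \textbf{critical} if it has limit height and there is $(a,\eta)\in B_p$ with $a\in b_s\subseteq N_\eta$ and $s\notin N_\eta$.
\begin{enumerate}
\item[(Q3)] If $s$ is critical, then $\rk(s)<\rk(f_p(s))$, and $s$ has an \textbf{anchor}. This is a barrier $(a,\eps)\in B_p$ with $a\in b_s$ such that $\eps$ is the least limit ordinal with $b_s\cup\{f_p(a)\}\subseteq N_\eps$, and $f_p(s)$ is $\eps$-generic.
\item[(Q4)] The images of distinct critical nodes have distinct ranks.
\end{enumerate}
Inclusions and Boolean operations on conditions are taken in each of the two coordinates. We let $q\le p$ if $q\supseteq p$.
\end{de}

Barriers based at the root act as side conditions. The other barriers are needed as anchors: if $b_s$ is bounded in a model, the anchor records inside that model a bound for the image of $b_s$. Note that $\Q\subseteq H_{\omega_1}$ and that a condition has only finitely many critical nodes.

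\begin{rmk}\label{rmk:basic}
Let $p$ be a condition.
\begin{enumerate}
\item If a barrier of index $\eta$ makes $s$ critical, then $f_p[b_s]\subseteq N_\eta$ by (Q2). So the index $\eps$ of any anchor of $s$ satisfies $\eps\le\eta\le\rk(s)$.
\item Any $p'\subseteq p$ satisfying (Q1) is a condition, provided that each of its critical nodes retains an anchor. In particular we may \textbf{restrict} $p$ to a finitely generated subtree, keeping the barriers based in that subtree.
\item If $f_p\subseteq N_\delta$, then adding finitely many barriers of index at least $\delta$ to $p$ gives a condition.
\end{enumerate}
\end{rmk}

For a finite set $E$ of countable limit ordinals, let $[E]$ be the condition with domain $\{\emptyset\}$ and barriers $\{\emptyset\}\times E$. Such conditions are called \textbf{pure}. They do not depend on $S$ or $\vec N$, and $[\emptyset]$ is the weakest condition.

\subsection{The iteration}

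Here we work in $L$. A set is \textbf{$\delta$-small} if it is contained in $M\cap\gamma$ for some model $M$ with $\delta_M=\delta$ and some $\gamma\in M\cap\omega_2$.

\begin{de}\label{de:P}
We define $\PP_\gamma$ by recursion on $\gamma\le\omega_2$. Its conditions are the sequences $p$ of length $\gamma$ such that:
\begin{enumerate}
\item[(P1)] for $\alpha<\gamma$, $p\rest\alpha\in\PP_\alpha$ and $p(\alpha)\in H_{\omega_2}$ is a $\PP_\alpha$-name with $p\rest\alpha\Vdash p(\alpha)\in\dot\Q_\alpha$;
\item[(P2)] there are finitely many pairs $(\delta_j,I_j)$, where $I_j$ is $\delta_j$-small, such that $p(\alpha)$ is the canonical name for $[\{\delta_j:\alpha\in I_j\}]$ for all but finitely many $\alpha<\gamma$.
\end{enumerate}
We let $q\le p$ if $q\rest\alpha\Vdash q(\alpha)\le p(\alpha)$ for all $\alpha<\gamma$. If $\gamma<\omega_2$ and $\PP_\gamma$ forces (H), a bookkeeping function supplies a $\PP_\gamma$-name $\dot S_\gamma$ for a sequence tree of size at most $\aleph_1$ without uncountable branches. We choose a name for a chain $\vec N$ for the tree $\dot S_\gamma\cup T$, and let $\dot\Q_\gamma$ name $\Q(\dot S_\gamma\cup T,\vec N)$.
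\end{de}

Corollary~\ref{cor:H} will show that (H) is always forced, so that the recursion does not stop. Until then, statements about $\PP_\gamma$ refer to the stages at which it is defined.

Subsets of $\delta$-small sets are $\delta$-small. So if $p\in\PP_\gamma$ and $r\le p\rest\beta$ in $\PP_\beta$, then $r$ followed by $p\rest[\beta,\gamma)$ is an extension of $p$. Thus $\PP_\beta$ embeds completely in $\PP_\gamma$. We write $G_\beta$ for a generic filter on $\PP_\beta$. Each condition has only finitely many coordinates that are not canonical names for pure conditions, and its \textbf{support}, the set of coordinates other than $[\emptyset]$, is countable.

\begin{lem}\label{lem:size}
For $\gamma<\omega_2$, the poset $\PP_\gamma$ has a dense subset of size at most $\aleph_1$. The poset $\PP_{\omega_2}$ has the $\aleph_2$-cc.
\end{lem}

\begin{proof}
For each $\alpha$ fix $\aleph_1$ names that are forced to enumerate $\dot\Q_\alpha$. By CH there are at most $\aleph_1$ conditions in $\PP_\gamma$ all of whose non-pure coordinates are among these names. They are dense, by induction on $\gamma$: if $\alpha$ is the last non-pure coordinate of $p$, extend $p\rest\alpha$ to a condition of this kind that forces $p(\alpha)$ to equal one of the fixed names.

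Among any $\aleph_2$ conditions of $\PP_{\omega_2}$ there are, by CH, $\aleph_2$ many whose supports form a $\Delta$-system, with root contained in some $\beta<\omega_2$. Two of them have compatible restrictions to $\beta$, and these two are compatible.
\end{proof}

In particular nothing is lost by taking the names in (P1) from $H_{\omega_2}$, and $\PP_{\alpha+1}$ is the usual two-step iteration $\PP_\alpha*\dot\Q_\alpha$.

\section{Properties of the poset}

In the first two subsections we assume (H) and study $\Q=\Q(S,\vec N)$. The tree $S$ may have uncountable branches there.

The obstacle to properness is a node $s\in\dom(q)$ of limit height which lies outside a model while $b_s$ lies inside. The value $t=f_q(s)$ prescribes the embedding along all of $b_s$, and no condition in the model captures this. However, $b_t$ is generic over a larger model that contains $s$. This will let us trade the pair $(s,t)$ for a proper initial segment of it, and (Q4) lets us remove all such pairs one after another.

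\subsection{Node density}

\begin{lem}\label{lem:dens}
For all $p\in\Q$ and $s\in S$ there is $q\le p$ with $\dom(q)=\dom(p)\cup b_s\cup\{s\}$ such that every $(a,\eps)\in B_q\setminus B_p$ satisfies $a\in b_s$ and $s\notin N_\eps$. Consequently $\Q$ adds a strong embedding of $S$ into $T$.
\end{lem}

\begin{proof}
Let $a$ be the longest initial segment of $s$ in $\dom(p)$. We may assume $a\neq s$. Let $\Gamma$ be the set of $\eta$ such that $a\in N_\eta$ and $(a',\eta)\in B_p$ for some $a'\subseteq a$. Only these indices matter: if $(a',\eta)\in B_p$, $a'\subseteq a$ and $a\notin N_\eta$, then all extensions of $a$ and of $f_p(a)$ lie outside $N_\eta$. We argue by induction on $|\Gamma|$. Choose $n<\omega$ with $u=f_p(a)^\frown n\notin\ran(f_p)$. Then $u\in N_\eta$ for all $\eta\in\Gamma$.

\smallskip
\noindent\textbf{Case 1:} $s\in N_\eta$ for all $\eta\in\Gamma$. Send $s$ to an extension of $u$ in $T$ that lies in all these $N_\eta$. This creates no critical nodes.

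\smallskip
\noindent\textbf{Case 2:} otherwise. Let $\eta=\min\Gamma$ and let $s'$ be the shortest initial segment of $s$ outside $N_\eta$. Choose $\xi$ with $\rk(s')<\xi<\rk(s')+\omega$ that is not the rank of the image of a critical node of $p$. We will send $s'$ to a node $t'$ of rank $\xi$ with $b_{t'}\subseteq N_\eta$. This respects the barriers of $p$, since $s'$ and $t'$ belong to the same $N_\zeta$ for limit $\zeta$. Only $s'$ can become critical.

If $s'$ has successor height, we may assume by Case 1 that $a$ is its immediate predecessor; this does not change $\Gamma$. Infinitely many countable ordinals $\nu$ have rank $\xi$. Choose one with $t'=f_p(a)^\frown\nu\notin\ran(f_p)$.

If $s'$ has limit height, let $\eps\le\eta$ be the least limit ordinal with $b_{s'}\cup\{u\}\subseteq N_\eps$. By Lemma~\ref{lem:flex}, choose an $\eps$-generic $t'\supseteq u$ of height $\hgt(s')$ and rank $\xi$. Add the barrier $(s\rest\hgt(u),\eps)$. It satisfies (Q2) and makes only $s'$ critical, because $b_{s'}\cup b_{t'}\subseteq N_\eps$ and $s',t'\notin N_\eps$. It is an anchor for $s'$.

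Either way we have a condition in which $s'$ takes the place of $a$. The set $\Gamma$ has lost $\eta$ and gained nothing, so the induction hypothesis applies.
\end{proof}

\subsection{Properness}

Fix $\delta$ with $N_\delta\cap\omega_1=\delta$.

\begin{de}
A condition $q$ is a \textbf{$\delta$-condition} if $(\emptyset,\delta)\in B_q$. An \textbf{exit node} of such a $q$ is a node $s\in\dom(q)\setminus N_\delta$ of limit height with $b_s\subseteq N_\delta$. We call $(s,f_q(s))$ an \textbf{exit pair}, and write $\Ex(q)$ for the set of exit pairs.

The \textbf{core} $q^*$ of $q$ is obtained by restricting $f_q$ to the exit nodes and the nodes in $N_\delta$, and keeping the barriers $(a,\eta)$ with $a\in N_\delta$ and $\eta\le\delta$. We put
\[
\Q[q]=\{p\in\Q: p\supseteq q^*\text{ and }p\setminus q^*\subseteq N_\delta\}.
\]
\end{de}

Exit nodes are critical. So $\Ex(q)$ is finite, every exit pair $(s,t)$ satisfies $\delta\le\rk(s)<\rk(t)$, and the ranks $\rk(t)$ are distinct. For each generator of $\dom(q)$, its initial segments in $N_\delta$ either have a longest member or form $b_s$ for an exit node $s$. Hence $\dom(q^*)$ is finitely generated, and $q^*$ is a $\delta$-condition by Remark~\ref{rmk:basic}.

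\begin{lem}\label{lem:core}
Let $q$ be a $\delta$-condition.
\begin{enumerate}
\item A condition $w\in\Q\cap N_\delta$ is compatible with $q$ if and only if it has an extension in $\Q[q]$.
\item If $\xi>\delta$ and $\Ex(q)\subseteq N_\xi$, then $\Q[q]\in N_\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a common extension of $w$ and $q$, restrict it to $\dom(w)\cup\dom(q^*)$ and delete the barriers that lie neither in $N_\delta$ nor in $q^*$. Critical nodes in $N_\delta$ keep their anchors by Remark~\ref{rmk:basic}(1), and the others have anchors in $q^*$. The result is an extension of $w$ in $\Q[q]$.

For the converse we show that $p\cup q$ is a condition for every $p\in\Q[q]$. We have $q\cap N_\delta\subseteq p$ and $p\setminus N_\delta\subseteq q$. Thus $f_p\cup f_q$ is $f_p$ inside $N_\delta$ and $f_q$ outside, and it maps each side into itself. This gives (Q1). For (Q2), consider a barrier $(a,\eta)$ and a pair $(s,t)$ of the union, with $a\subseteq s$, that are neither both in $p$ nor both in $q$. Exactly one of the two lies in $N_\delta$. If the pair does, then $\eta\ge\delta$ and $s,t\in N_\eta$. If the barrier does, then $\eta<\delta$ and $s,t\notin N_\eta$; and if it makes $s$ critical, then $s$ is an exit node of $q$. So (Q2) holds, and each critical node of the union is critical in $p$ if it lies in $N_\delta$, and in $q$ otherwise. This gives (Q3). It also gives (Q4), as the images have rank below $\delta$ in the first case and at least $\delta$ in the second.

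(2) Choose $\zeta\in[\delta,\xi)$ with $\Ex(q)\subseteq N_{\zeta+1}$. Then $q^*\in N_\xi$. If $p\supseteq q^*$ and $p\setminus q^*\subseteq N_\delta$, then all ranks and indices occurring in $p$ are at most $\zeta$. So (Q1)--(Q4) for such $p$ can be expressed using only $S$, $T$ and $\langle N_\eta:\eta\le\zeta\rangle$, which belong to $N_\xi$.
\end{proof}

A condition \textbf{avoids} a set $D$ if it is incompatible with every member of $D$. The next lemma is the heart of the proof.

\begin{lem}[Elimination of exit pairs]\label{lem:elim}
Let $\xi>\delta$ and let $D\in N_\xi$ be a subset of $\Q\cap N_\delta$. If a $\delta$-condition $q$ avoids $D$, then so does some $\delta$-condition $q'$ with $\Ex(q')\subseteq\Ex(q)\cap N_\xi$.
\end{lem}

\begin{proof}
Suppose $\Ex(q)\not\subseteq N_\xi$, and let $(s,t)$ be the exit pair for which $\rho=\rk(t)$ is largest. Then $\rho\geq\xi$, and $N_\rho$ contains $D$, $s$ and all the other exit pairs. By induction it suffices to find a $\delta$-condition that avoids $D$ and whose set of exit pairs is $\Ex(q)\setminus\{(s,t)\}$. Assume that there is none.

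Let $(a_0,\eps)\in B_{q^*}$ be an anchor of $s$, and put $U=T(\eps,\hgt(s))$. Call a barrier $(a,\eta)$ \textbf{low} if $a\in b_s$ and $\eta<\eps$. We first observe:
\begin{enumerate}
\item[$(*)$] If a condition $p$ contains $(a_0,\eps)$ and $f_p(a_0)=f_q(a_0)$, then $b_s\not\subseteq N_\eta$ for every low barrier $(a,\eta)$ of $p$.
\end{enumerate}
Otherwise (Q2), applied to the longer of $a$ and $a_0$, would give $b_s\cup\{f_q(a_0)\}\subseteq N_\eta$, against the minimality of $\eps$.

Say that a condition $p$ \textbf{stops at} $c\in b_s$ if $c$ is maximal in $\dom(p)$, $f_p(c)\in U$, and $c\notin N_\eta$ for all low barriers $(a,\eta)$ of $p$. In that case, for any $v\in U$ extending $f_p(c)$, sending $s\rest\hgt(v)$ to $v$ gives a condition $p+v$ with no new critical nodes. Indeed, for a barrier $(a,\eta)$ with $a\in b_s$, the nodes from $c$ onwards and their images are all inside $N_\eta$ if $\eta\ge\eps$, and all outside if $\eta<\eps$.

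Choose $c_0\in b_s$ above $a_0$ so high that all nodes of $\dom(q^*)$ above $c_0$ are initial segments of $s$, that no barrier of $q^*$ is based above $c_0$, and, using $(*)$, that $c_0\notin N_\eta$ for all low barriers $(a,\eta)$ of $q^*$. Obtain $q^-$ from $q^*$ by removing the nodes strictly above $c_0$. Then $q^-$ stops at $c_0$ and $\Ex(q^-)=\Ex(q)\setminus\{(s,t)\}$. By Lemma~\ref{lem:core}(2), the set
\[
X=\{f_p(c): p\in\Q[q^-]\text{ extends a member of }D\text{ and stops at }c\}
\]
belongs to $N_\rho$.

We claim that every $v\in U$ extending $f_q(c_0)$ has an extension in $X$. By our assumption $q^-+v$ does not avoid $D$. It is its own core, so Lemma~\ref{lem:core}(1) gives $p\le q^-+v$ in $\Q[q^-]$ that extends a member of $D$. Since $s\notin\dom(p)$, by $(*)$ there is $c\in b_s\setminus\dom(p)$ with $c\notin N_\eta$ for all low barriers $(a,\eta)$ of $p$. Add $c$ to $p$ by Lemma~\ref{lem:dens}, obtaining $p'$. Every new barrier $(a,\eta)$ has $a\in b_c$ and $c\notin N_\eta$, so it lies in $N_\delta$. The new pairs lie in $N_\eps$ because of the barrier $(a_0,\eps)$. Thus $p'\in\Q[q^-]$ stops at $c$, and $v\subseteq f_{p'}(c)\in X$, as claimed.

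So $X$, together with the nodes of $U$ incomparable with $f_q(c_0)$, is a dense subset of $U$ in $N_\rho$. As $t$ is $\eps$-generic, $b_t$ meets $X$. Take $p$ and $c$ witnessing this, and extend $p$ by sending $s$ to $t$. The result is a condition. The nodes below $s$ are handled as for $p+v$. Clause (Q2) holds at $s$ since $s,t\notin N_\delta$ and all indices in $p$ are at most $\delta$. Clause (Q3) holds at $s$ with the anchor $(a_0,\eps)$, and (Q4) holds because all nodes in $\ran(f_p)$ have rank below $\rho$. This condition lies in $\Q[q]$ and extends a member of $D$. By Lemma~\ref{lem:core}(1), $q$ does not avoid $D$, a contradiction.
\end{proof}

\begin{cor}\label{cor:predense}
Every dense subset $D\in N_{\delta+1}$ of $\Q\cap N_\delta$ is predense below every $\delta$-condition.
\end{cor}

\begin{proof}
Otherwise some $\delta$-condition $q$ avoids $D$. No exit pair lies in $N_{\delta+1}$, so by Lemma~\ref{lem:elim} we may assume $\Ex(q)=\emptyset$. By Remark~\ref{rmk:basic}, deleting the barriers of index $\delta$ from $q^*$ leaves a condition in $N_\delta$. Extend it to some $w\in D$. Then $w\cup q^*\in\Q[q]$ by Remark~\ref{rmk:basic}(3), so $w$ is compatible with $q$, a contradiction.
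\end{proof}

\begin{prop}\label{prop:proper}
Let $M$ be a model with $\vec N\in M$, and let $\delta=\delta_M$.
\begin{enumerate}
\item $M\cap H_{\omega_1}=N_\delta\cap H_{\omega_1}$, and $X\cap M\in N_{\delta+1}$ for every $X\subseteq H_{\omega_1}$ in $M$.
\item If $w\in\Q\cap M$ and $E\cap\delta=\emptyset$, then $w\cup[E]$ is a condition.
\item Every $\delta$-condition is $(\Q,M)$-generic. If $x_\delta$ is Cohen over $M$, then every $\delta$-condition forces that $x_\delta$ is Cohen over $M[\dot G]$.
\end{enumerate}
In particular $\Q$ is proper.
\end{prop}

\begin{proof}
(1) The equality follows from elementarity and the continuity of $\vec N$. By Fact~\ref{fact:cond}, $M$ collapses to some $L_\beta[A\cap\delta]$, in which $\delta$ is uncountable. Since $\omega_1=\omega_1^L$, there is a countable $\beta'\in N_{\delta+1}$ such that $\delta$ is countable in $L_{\beta'}$. Then $\beta<\beta'$, so $L_\beta[A\cap\delta]$ is an element, and hence a subset, of $N_{\delta+1}$. The collapse takes $X$ to $X\cap M$.

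(2) This follows from (1) and Remark~\ref{rmk:basic}(3).

(3) Genericity follows from (1) and Corollary~\ref{cor:predense}. Let $\dot O\in M$ be a name for a dense subset of $\omega^{<\omega}$, and put
\[
D=\{w\in\Q\cap M: w\Vdash x_\delta\rest n\in\dot O\text{ for some }n\}.
\]
This set is definable from $x_\delta$ and $\{(w,\sigma):w\Vdash\sigma\in\dot O\}\cap M$, so it lies in $N_{\delta+1}$. For $w\in\Q\cap M$, the set of $\sigma$ forced into $\dot O$ by some extension of $w$ is dense and belongs to $M$, so it contains an initial segment of $x_\delta$. Hence $D$ is dense in $\Q\cap M$, and Corollary~\ref{cor:predense} applies.
\end{proof}

\subsection{Properness of the iteration}

We return to $L$. The square sequence is used only in the following lemma, which rests on the familiar fact that it determines the initial segments of models.

\begin{lem}\label{lem:small}
Let $M$ be a model, let $\gamma\in M\cap\omega_2$ be a limit ordinal and let $\lambda=\sup(M\cap\gamma)$. If $\eta<\delta_M$ and $I$ is $\eta$-small, then $I\cap\lambda$ is bounded in $\lambda$ or is contained in an $\eta$-small set that belongs to $M$.
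\end{lem}

\begin{proof}
Consider any model $K$ such that $K\cap\lambda$ is unbounded in $\lambda$ and $K$ meets $[\lambda,\omega_2)$. Let $\mu$ be the least ordinal of $K$ in that interval; it is a limit ordinal. The set $K\cap C_\mu$ consists of the points of $C_\mu$ whose position is below $\delta_K$, and it is cofinal in $\lambda$. So it equals $C_\mu\cap\lambda=C_\lambda$. Hence
\[
\otp(C_\lambda)\le\delta_K,\ \text{ with equality if }\lambda\notin K,\qquad\text{and}\qquad K\cap\lambda=\bigcup_{\beta\in C_\lambda}e_\beta[\delta_K].
\]
Suppose that $I\cap\lambda$ is unbounded in $\lambda$, and let the model $M'$ witness that $I$ is $\eta$-small. Taking $K=M'$ gives $\otp(C_\lambda)\le\eta<\delta_M$. Taking $K=M$ then gives $\lambda\in M$. Therefore the $\eta$-small set $M'\cap\lambda=\bigcup_{\beta\in C_\lambda}e_\beta[\eta]$ belongs to $M$.
\end{proof}

For $\gamma<\omega_2$, a model $M$ is \textbf{suitable for $\PP_\gamma$} if it contains $\langle\PP_\alpha:\alpha\le\gamma\rangle$ and the sequence of names for trees and chains chosen before stage $\gamma$. It is then suitable for $\PP_\alpha$ whenever $\alpha\in M\cap\gamma$. Call $q\in\PP_\gamma$ an \textbf{$M$-condition} if, for every $\alpha\in M\cap\gamma$, $q\rest\alpha$ forces that $q(\alpha)$ is a $\delta_M$-condition. Extensions of $M$-conditions are $M$-conditions.

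\begin{prop}\label{prop:iter}
Let $\gamma<\omega_2$, let $M$ be suitable for $\PP_\gamma$, and let $\delta=\delta_M$.
\begin{enumerate}
\item Every $p_0\in\PP_\gamma\cap M$ extends to an $M$-condition.
\item Suppose that $\gamma$ is a limit and that $q$ is an $M$-condition extending $p_0\in M$. Then there are $\beta\in M\cap\gamma$ and $p\le p_0$ in $M$, with $p\rest\beta=p_0\rest\beta$, such that any $w\le p$ in $M$ is compatible with $q$ as soon as $w\rest\beta$ is compatible with $q\rest\beta$.
\item Every $M$-condition is $(\PP_\gamma,M)$-generic and forces that $x_\delta$ is Cohen over $M[\dot G_\gamma]$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\gamma$. The induction hypothesis and Proposition~\ref{prop:proper}(2) give the following.
\begin{enumerate}
\item[$(\dagger)$] If $w\in\PP_\gamma\cap M$, $\alpha\in M\cap\gamma$ and $E\cap\delta=\emptyset$, then every $M$-condition below $w\rest\alpha$ forces that $w(\alpha)\cup[E]\in\dot\Q_\alpha$.
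\end{enumerate}

(1) Replace $p_0(\alpha)$ by $p_0(\alpha)\cup[\{\delta\}]$ for all $\alpha\in M\cap\gamma$. The result satisfies (P2) because $M\cap\gamma$ is $\delta$-small. It satisfies (P1) by $(\dagger)$ and induction on $\alpha$.

(2) Let $\lambda=\sup(M\cap\gamma)$, and let the pairs $(\delta_j,I_j)$ witness (P2) for $q$. Let $J$ be the set of $j$ such that $\delta_j<\delta$ and $I_j\cap\lambda$ is unbounded in $\lambda$. For $j\in J$, Lemma~\ref{lem:small} gives a $\delta_j$-small set $I_j'\in M$ containing $I_j\cap\lambda$. Choose $\beta\in M\cap\gamma$ above the non-pure coordinates of $p_0$, above the exceptions to (P2) for $q$ that lie below $\lambda$, and above $I_j\cap\lambda$ whenever $\delta_j<\delta$ and $j\notin J$. Define $p\in\PP_\gamma\cap M$ by $p\rest\beta=p_0\rest\beta$ and
\[
p(\alpha)=p_0(\alpha)\cup[\{\delta_j: j\in J,\ \alpha\in I_j'\}]\qquad(\beta\le\alpha<\gamma).
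\]

Let $w\le p$ be in $M$ and let $r\le w\rest\beta,q\rest\beta$. Prolong $r$ by $r(\alpha)=w(\alpha)\cup q(\alpha)$ for $\beta\le\alpha<\gamma$. Then $r$ satisfies (P2). We check by induction on $\alpha$ that $r\rest\alpha$ is a common extension of $w\rest\alpha$ and $q\rest\alpha$. If $\alpha\notin M$, then $w(\alpha)=[\emptyset]$, since the support of $w$ is a countable set in $M$. If $\alpha\in M$, then $q(\alpha)$ is a pure condition $[E]$, and $[E\cap\delta]\subseteq p(\alpha)$. So $r\rest\alpha$ forces that $r(\alpha)=w(\alpha)\cup[E\setminus\delta]$, which is a condition by $(\dagger)$.

(3) For $\gamma=0$, note that $M\cap H_{\omega_1}=L_\delta$. For $\gamma=\alpha+1$, use the induction hypothesis and apply Proposition~\ref{prop:proper}(3) to $M[G_\alpha]$ in $L[G_\alpha]$.

Let $\gamma$ be a limit. Let $q$ be an $M$-condition, $D\in M$ a dense subset of $\PP_\gamma$, and $\dot O\in M$ a name for a dense subset of $\omega^{<\omega}$. It suffices to find $w\in D\cap M$, compatible with $q$, that forces an initial segment of $x_\delta$ into $\dot O$. Take $\beta$ and $p$ from (2), with $p_0$ trivial. Let $G_\beta$ be generic with $q\rest\beta\in G_\beta$, and put
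\[
R=\{w\le p: w\rest\beta\in G_\beta\}\in M[G_\beta].
\]
The set $R$ meets every dense subset of $\PP_\gamma$ that lies in $L$. By the induction hypothesis $R\cap M[G_\beta]\subseteq M$, so all members of $R\cap M[G_\beta]$ are compatible with $q$. Now the set of $\sigma$ forced into $\dot O$ by some $w\in R\cap D$ is dense and belongs to $M[G_\beta]$. By the induction hypothesis it contains an initial segment of $x_\delta$. By elementarity a witness $w$ can be found in $M[G_\beta]$, and it is as required.
\end{proof}

\begin{cor}\label{cor:H}
For every $\gamma<\omega_2$, the poset $\PP_\gamma$ is proper and forces \textup{(H)}.
\end{cor}

\begin{proof}
Properness follows from Proposition~\ref{prop:iter}, so $\omega_1$ is preserved. By Lemma~\ref{lem:size}, $G_\gamma$ is coded over $L$ by a subset of $\omega_1$. Given a condition $p_0$ and a name for a countable family of dense subsets of $\omega^{<\omega}$, take a suitable $M$ containing both. Any $M$-condition below $p_0$ forces that the constructible real $x_{\delta_M}$ has an initial segment in each member of the family. So $\omega^\omega\cap L$ remains nonmeager.
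\end{proof}

\section{Keeping $T$ Aronszajn}

\subsection{One embedding}

We show that a condition deciding an initial segment of a new branch must contain a particular exit pair. This will produce a second new branch whose initial segment has smaller rank.

\begin{prop}\label{prop:nobranch}
Assume \textup{(H)}. If $S$ has no uncountable branch, then $\Q=\Q(S,\vec N)$ forces that $S$ has no uncountable branch.
\end{prop}

\begin{proof}
Suppose that $p_0$ forces the opposite. Take a model $M$ containing $p_0$ and $\vec N$, put $\delta=\delta_M$, and let $G$ be generic with $p_0\cup[\{\delta\}]\in G$. By elementarity $M[G]$ contains an uncountable branch through $S$. Among all such branches $g\in M[G]$, choose one for which the node $z=g\rest\delta\in S$ has least rank, and put $\rho=\rk(z)\ge\delta$. Let $\dot g\in M$ be a name for $g$ that is forced to be a function from $\omega_1$ to $\omega_1$. Put
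\begin{align*}
F&=\{(w,\alpha,\nu): w\Vdash\dot g(\alpha)=\nu\}\cap M,\\
D&=\{w:(w,\alpha,\nu)\in F\text{ for some }\alpha\text{ and some }\nu\ne z(\alpha)\}.
\end{align*}
By Proposition~\ref{prop:proper}(1), $F\in N_{\delta+1}$, and so $D\in N_{\rho+1}$. Clearly $G\cap D=\emptyset$.

We must have $\rho>\delta$. Otherwise $D\in N_{\delta+1}$, and Corollary~\ref{cor:predense} applies to the set of conditions in $\Q\cap M$ that belong to $D$ or have no extension in $D$. So some $w\in G\cap M$ has no extension in $D$. No two extensions of $w$ in $M$ then disagree about a value $\dot g(\alpha)$ with $\alpha<\delta$. By elementarity $w$ decides all values of $\dot g$, so $g\in V$, contrary to the assumption on $S$.

\begin{claim}\label{claim:rank}
Every $\delta$-condition $q$ that forces $\dot g\rest\delta=z$ has an exit pair $(s,t)$ with $\rk(t)=\rho$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:rank}]
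The condition $q$ avoids $D$. By Lemma~\ref{lem:elim}, so does a $\delta$-condition $q'$ with $\Ex(q')\subseteq\Ex(q)\cap N_{\rho+1}$. If the claim fails for $q$, then $\Ex(q')\subseteq N_\rho$. By Lemma~\ref{lem:core}, the set $W$ of conditions in $\Q\cap N_\delta$ compatible with $q'$ then belongs to $N_\rho$. As $q'$ is $(\Q,M)$-generic, each $\dot g(\alpha)$ with $\alpha<\delta$ is decided by some member of $W$. As $W\cap D=\emptyset$, it follows that
\[
z=\{(\alpha,\nu):(w,\alpha,\nu)\in F\text{ for some }w\in W\}\in N_\rho.
\]
This contradicts $\rk(z)=\rho$.
\end{proof}

Fix a $\delta$-condition $q\in G$ forcing $\dot g\rest\delta=z$, and an exit pair $(s,t)$ of $q$ with $\rk(t)=\rho$. Then $s\in\dom(p)$ for \emph{every} $p\in G$ that decides $\dot g\rest\delta$. To see this, let $r$ be a common extension of $p$ and $q$. The restriction of $r$ to $\dom(p)$ is a $\delta$-condition extending $p$, so by the claim it has an exit pair $(s',t')$ with $\rk(t')=\rho$. Clause (Q4) for $r$ gives $s'=s$.

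In $V[G]$ define
\[
Y_\alpha=\bigcap\{\dom(p):p\in G\text{ decides }\dot g\rest\alpha\},\qquad Y=\bigcup_{\alpha<\omega_1}Y_\alpha.
\]
Then $Y\in M[G]$ and $s\in Y_\delta$. Each $g\rest\alpha$ lies in $S$, so it is decided by a member of $G$. Hence $Y_\alpha$ is contained in a finitely generated tree, and the sizes of its antichains have a finite maximum. The sets $Y_\alpha$ increase with $\alpha<\omega_1$, so these maxima are bounded by some $m<\omega$. Thus $Y$ is a sequence tree without antichains of size $m+1$. It has at most $m$ maximal chains, since from $m+1$ of them we could pick nodes each lying on only one, and these would form an antichain. In particular all maximal chains of $Y$ belong to $M[G]$.

One of these chains contains $s$. Since $M[G]\cap V=M$, we have $s\notin M[G]$, so this chain is uncountable. Its union is an uncountable branch $g'\in M[G]$ through $S$. Both $s$ and $g'\rest\delta$ are the shortest initial segment of $g'$ outside $M[G]$. Therefore
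\[
\rk(g'\rest\delta)=\rk(s)<\rk(t)=\rho,
\]
which contradicts the choice of $g$.
\end{proof}

\subsection{No new branches in the iteration}

\begin{lem}\label{lem:nobranch}
For every $\gamma<\omega_2$, the poset $\PP_\gamma$ forces over $L$ that $T$ has no uncountable branch.
\end{lem}

\begin{proof}
We use induction on $\gamma$. The case $\gamma=0$ is $(\diamondsuit)$. If the lemma holds for $\alpha$, then $S_\alpha\cup T$ has no uncountable branch in $L[G_\alpha]$, and Proposition~\ref{prop:nobranch} gives the lemma for $\alpha+1$.

Let $\gamma$ be a limit, and suppose that $p_0$ forces $\dot g$ to be an uncountable branch through $T$. Take a suitable $M$ containing $p_0$ and $\dot g$, and an $M$-condition $q\le p_0$ that forces $\dot g\rest\delta_M=z$ for some $z\in T$. Let $\beta$ and $p$ be given by Proposition~\ref{prop:iter}(2). Let $G_\beta$ be generic with $q\rest\beta\in G_\beta$, and put $R=\{w\le p:w\rest\beta\in G_\beta\}$ as before. The set
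\[
Z=\{u\in T: w\Vdash u\subseteq\dot g\text{ for some }w\in R\}
\]
belongs to $M[G_\beta]$ and has nodes of every countable height. All members of $R\cap M[G_\beta]$ are compatible with $q$, so $Z\cap M[G_\beta]\subseteq b_z$. By elementarity $Z$ is a chain. Thus $T$ has an uncountable branch in $L[G_\beta]$, contrary to the induction hypothesis.
\end{proof}

\section{Conclusion}

A sequence tree has one root, and its nodes of limit height are determined by their predecessors. To accommodate arbitrary trees we pass to the tree $T^+$ of all nodes of $T$ of successor height, ordered by inclusion. A node of height $\alpha+1$ in $T$ lies on level $\alpha$ of $T^+$.

\begin{thm}\label{thm:main}
There is a cardinal-preserving forcing extension of $L$ in which $T^+$ is a wide Aronszajn tree and every wide Aronszajn tree strongly embeds into $T^+$. Hence, if \textup{ZFC} is consistent, then so is \textup{ZFC} together with the existence of a universal wide Aronszajn tree.
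\end{thm}

\begin{proof}
Let $G$ be $\PP_{\omega_2}$-generic over $L$. Supports are countable and $\PP_{\omega_2}$ has the $\aleph_2$-cc, so every subset of $\omega_1^L$ in $L[G]$ lies in some $L[G_\gamma]$ with $\gamma<\omega_2$. By Corollary~\ref{cor:H} and Lemma~\ref{lem:size}, all cardinals are preserved. By Lemma~\ref{lem:nobranch}, $T$ has no uncountable branch in $L[G]$. So $T^+$ is a wide Aronszajn tree.

By Lemma~\ref{lem:size} and GCH, each $\PP_\gamma$ with $\gamma<\omega_2$ has, up to equivalence, at most $\aleph_2$ names for subsets of $\omega_1$. We choose the bookkeeping in the usual way, so that each such name is considered at some stage $\alpha\ge\gamma$. If it codes there a sequence tree without uncountable branches, that tree is $S_\alpha$; otherwise $S_\alpha=\{\emptyset\}$. A tree with no uncountable branch in $L[G]$ has none in any intermediate model. So in $L[G]$ every sequence tree of size at most $\aleph_1$ without uncountable branches is some $S_\alpha$, and it strongly embeds into $T$ by Lemma~\ref{lem:dens}.

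Finally let $(\omega_1,\lhd)$ be any wide Aronszajn tree in $L[G]$. For $y$ on level $\alpha$, let $\hat y:\alpha+1\to\omega_1$ enumerate $\{y':y'\unlhd y\}$ in $\lhd$-increasing order. The map $y\mapsto\hat y$ is injective, and $y_0\lhd y_1$ if and only if $\hat y_0\subsetneq\hat y_1$. The initial segments of the nodes $\hat y$ form a sequence tree $S$ of size $\aleph_1$. An uncountable branch through $S$ would enumerate an uncountable $\lhd$-chain, so there is none. Take a strong embedding $f:S\to T$. Then $y\mapsto f(\hat y)$ is a strong embedding of $(\omega_1,\lhd)$ into $T^+$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
U.~Abraham and S.~Shelah.
\newblock Isomorphism types of Aronszajn trees.
\newblock {\em Israel J. Math.}, 50:75--113, 1985.

\bibitem{As}
D.~Asper\'o.
\newblock Adding many Baumgartner clubs.
\newblock {\em Arch. Math. Logic}, 56:797--810, 2017.

\bibitem{AM}
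D.~Asper\'o and M.~A. Mota.
\newblock Forcing consequences of PFA together with the continuum large.
\newblock {\em Trans. Amer. Math. Soc.}, 367:6103--6129, 2015.

\bibitem{BKMV}
O.~Ben-Neria, S.~Kivim\"aki, M.~Magidor, and J.~V\"a\"an\"anen.
\newblock Aronszajn trees and maximality.
\newblock Preprint, arXiv:2305.07880.

\bibitem{De}
K.~J. Devlin.
\newblock {\em Constructibility}.
\newblock Springer, 1984.

\bibitem{DS}
M.~D\v{z}amonja and S.~Shelah.
\newblock On wide Aronszajn trees in the presence of MA.
\newblock {\em J. Symb. Logic}, 86(1):210--223, 2021.

\bibitem{HV}
T.~Hyttinen and J.~V\"a\"an\"anen.
\newblock On Scott and Karp trees of uncountable models.
\newblock {\em J. Symb. Logic}, 55(3):897--908, 1990.

\bibitem{Je}
T.~Jech.
\newblock {\em Set theory}. Third millennium edition.
\newblock Springer, 2003.

\bibitem{Jen}
R.~B. Jensen.
\newblock The fine structure of the constructible hierarchy.
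\newblock {\em Ann. Math. Logic}, 4:229--308, 1972.

\bibitem{Ki}
S.~Kivim\"aki.
\newblock Universal wide Aronszajn tree.
\newblock arXiv preprint, November 2025.

\bibitem{Ku}
G.~Kurepa.
\newblock Ensembles ordonn\'es et leurs sous-ensembles bien ordonn\'es.
\newblock {\em C. R. Acad. Sci. Paris}, 242:2202--2203, 1956.

\bibitem{MS}
A.~H. Mekler and S.~Shelah.
\newblock The canary tree.
\newblock {\em Canad. Math. Bull.}, 36:209--215, 1993. arXiv:math/9308210.

\bibitem{MV}
A.~H. Mekler and J.~V\"a\"an\"anen.
\newblock Trees and $\Pi^1_1$-subsets of ${}^{\omega_1}\omega_1$.
\newblock {\em J. Symb. Logic}, 58(3):1052--1070, 1993.

\bibitem{Sh80}
S.~Shelah.
\newblock Independence results.
\newblock {\em J. Symb. Logic}, 45(3):563--573, 1980.

\bibitem{Sh90}
S.~Shelah.
\newblock Universal graphs without instances of CH: revisited.
\newblock {\em Israel J. Math.}, 70(1):69--81, 1990.

\bibitem{PIF}
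S.~Shelah.
\newblock {\em Proper and improper forcing}. Second edition.
\newblock Springer, 1998.

\bibitem{To}
S.~Todor\v{c}evi\'c.
\newblock Lipschitz maps on trees.
\newblock {\em J. Inst. Math. Jussieu}, 6(3):527--556, 2007.

\end{thebibliography}

\end{document}
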